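\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hmargin=3cm, vmargin=3.5cm]{geometry}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pnl}{\mathbb{P}_{n,\lambda}}
\newcommand{\Enl}{\mathbb{E}_{n,\lambda}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Er}{\mathcal{E}}

\title{Unusually large components in the near-critical\\ Erd\H{o}s-R\'enyi graph from a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberts, extending work of Pittel, found sharp asymptotics for the probability that the largest component of a near-critical Erd\H{o}s-R\'enyi graph has exactly, or at least, $an^{2/3}$ vertices. We give a short proof of his theorem, with the exact constants and slightly smaller error terms, which quotes nothing beyond Stirling's formula. In place of the asymptotic enumeration of connected graphs we use one polynomial identity, which we differentiate once and evaluate at three points.

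\vspace{2mm}

\emph{MSC class:} 60C05, 05C80.
\end{abstract}

\section{Introduction}

Let $G(n,p)$ be the random graph on $n$ vertices in which each possible edge is present independently with probability $p$, and let $L_1$ be the number of vertices in its largest component. When $p=n^{-1}+\lambda n^{-4/3}$ with $\lambda$ fixed, $L_1$ is typically of order $n^{2/3}$. Pittel \cite[Proposition 2]{pittel} described how $\lim_{n\to\infty}\P(L_1\ge an^{2/3})$ decays as $a\to\infty$. Roberts \cite{roberts} corrected the constant, allowed $a$ and $\lambda$ to grow with $n$, and also estimated the point probabilities $\P(L_1=k)$.

Both authors sort components by their number of edges, so they need to know how many connected graphs have $k$ vertices and $k+l$ edges. In \cite{roberts} this information comes from theorems of Wright \cite{wright}, Voblyi \cite{voblyi}, Bollob\'as \cite{bollobas} and Bender, Canfield and McKay \cite{bcm}. The proof then requires a Laplace approximation for the sum over $l$, second moment calculations, and an exploration process to deal with very large components.

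The purpose of this article is to prove the same theorem without any of these ingredients. We work directly with the probability that $G(k,p)$ is connected, and extract its asymptotics from the fact that the possible sizes of the component of a given vertex have total probability one. After that, first moments suffice.

\section{Results and further discussion}

\subsection{Main results}

Write $\Pnl$ and $\Enl$ for probability and expectation in $G(n,p)$ with $p=n^{-1}+\lambda n^{-4/3}$. We assume throughout that $n\ge16$. All constants implied by $O(\cdot)$ are absolute, so $\lambda$ and $k$ may vary with $n$. Set
\[G_\lambda(x)=\frac x8(x-2\lambda)^2\qquad\text{and}\qquad \Er=\Er(k)=\frac{k^4}{n^3}+\frac{|\lambda|^3k}{n}+\frac{n^{2/3}}{k}.\]

\begin{thm}\label{thm:L}
Let $|\lambda|\le n^{1/12}$ and $(3\lambda\vee1)n^{2/3}\le k\le n^{3/4}$, and put $a=k/n^{2/3}$. Then
\begin{enumerate}[(a)]
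\item $\displaystyle\quad \Pnl(L_1=k)=\frac{k^{1/2}}{(8\pi)^{1/2}n}e^{-G_\lambda(a)}(1+O(\Er))$,
\item $\displaystyle\quad \Pnl(L_1\ge k)=\frac{a^{1/2}}{(8\pi)^{1/2}G'_\lambda(a)}e^{-G_\lambda(a)}(1+O(\Er))$.
\end{enumerate}
\end{thm}

The companion result for $\Cc(v)$, the component of a given vertex $v$, comes with no extra work.

\begin{thm}\label{thm:v}
Let $|\lambda|\le n^{1/12}$ and $n^{2/3}\le k\le n^{3/4}$, and put $a=k/n^{2/3}$. Then
\begin{enumerate}[(a)]
\item $\displaystyle\quad \Pnl(|\Cc(v)|=k)=\frac{k^{3/2}}{(8\pi)^{1/2}n^2}e^{-G_\lambda(a)}(1+O(\Er))$,
\item $\displaystyle\quad \Pnl(|\Cc(v)|\ge k)=\frac{a^{3/2}}{(8\pi)^{1/2}n^{1/3}G'_\lambda(a)}e^{-G_\lambda(a)}(1+O(\Er))$, \ provided that $a\ge3\lambda$.
\end{enumerate}
\end{thm}

These statements imply Theorems 1 and 2 of \cite{roberts}, where the relative error is $O(\Er+|\lambda|n^{-1/12}+n^{-1/10})$. Except in Theorem 2(a), the versions in \cite{roberts} also assume $\lambda\le n^{1/12}/5$ and carry an additive error $O(n^{1/4}e^{-n^{1/4}/80})$.

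In the arXiv version of \cite{roberts}, the lower bound on $k$ is printed with $3\lambda\wedge1$. This is a misprint for $3\lambda\vee1$, the condition in the first moment estimate on which that proof relies. Indeed, the minimum would allow $\lambda=n^{1/12}/5$ and $k=\lceil n^{2/3}\rceil$. The graph is then above the critical window, and the left-hand side of Theorem \ref{thm:L}(b) tends to $1$ while the right-hand side tends to $0$.

\subsection{Further results and sketch of proof}

Let $P_k$ be the probability that $G(k,p)$ is connected. Our main step, carried out in Section \ref{sec:conn}, is the following estimate.

\begin{prop}\label{prop:conn}
For $k\ge1$ and $p\in(0,1)$, define
\[c=-k\log(1-p),\qquad s=kc^2,\qquad \delta=c^{1/2}+s^{-1/3}.\]
If $s\ge1/4$, then
\[P_k=\frac{c^2}{2}(1-e^{-c})^{k-1}(1+O(\delta)).\]
\end{prop}

To prove it we write $P_k/(1-e^{-c})^{k-1}$ as $\P(T=k)$, for a random variable $T$ that satisfies an exact identity $\E[\Phi_\theta(T)]=1-\theta$. The derivative of this identity at $\theta=0$ says that $\P(T=k)\approx\frac c2\E[T/k]$. Its values at three other points show that $\E[T/k]\approx c$.

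Now let $Y(k)$ count the components of $G(n,p)$ that have $k$ vertices. In Section \ref{sec:mom} we combine Proposition \ref{prop:conn} with Stirling's formula to estimate its mean.

\begin{prop}\label{prop:Y}
If $|\lambda|\le n^{1/12}$ and $a=k/n^{2/3}\ge1$, then
\[\Enl[Y(k)]=\frac{k^{1/2}}{(8\pi)^{1/2}n}e^{-G_\lambda(a)}(1+O(\Er(k))).\]
\end{prop}

There is no upper limit on $k$ here. For $k>n^{3/4}$ the statement is only an upper bound, but it is good enough that very large components need no separate treatment. Comparison with a geometric series then gives the tail sums.

\begin{prop}\label{prop:sum}
Under the hypotheses of Theorem \ref{thm:L}, for $r\in\{0,1\}$,
\[\sum_{j\ge k}\Big(\frac jk\Big)^r\Enl[Y(j)]=\frac{a^{1/2}}{(8\pi)^{1/2}G'_\lambda(a)}e^{-G_\lambda(a)}(1+O(\Er(k))).\]
\end{prop}

Both theorems follow in a few lines in Section \ref{sec:prob}. The point is that deleting one large component leaves a smaller Erd\H{o}s-R\'enyi graph, which is unlikely to contain another.

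\subsection{Related work}

Several authors have studied the upper tail of $L_1$ without enumeration. Nachmias and Peres \cite{np} obtained upper bounds from martingales, and De Ambroggio \cite{da1,da2} gave short proofs of weaker upper bounds for a variety of models. De Ambroggio and Roberts \cite{dar} used ballot theorems and Brownian approximation to determine $\Pnl(L_1>an^{2/3})$ up to constant factors, for large $a=o(n^{1/30})$ and $|\lambda|\le a/3$. These methods adapt to other random graphs more readily than ours, but they do not give Theorem \ref{thm:L}. The estimates of \cite{roberts} have been applied to dynamical random graphs in \cite{rs,bbr}.

Stepanov \cite{stepanov} found the asymptotics of $P_k$ when $c$ is bounded away from zero. Van der Hofstad and Spencer \cite{hs} expressed $P_k$ through a walk built by throwing balls into bins with geometric weights, and our $T$ has the law of the time at which that walk first hits zero. The closest result to Proposition \ref{prop:conn} is due to Chinyaev and Shklyaev \cite[Theorem 2.1]{cs}, who obtain the same main term, without a rate, when $c\to0$ and $ck^{1/2}/\log k\to\infty$. They analyse the beginning, middle and end of a conditioned walk separately. Theorem \ref{thm:L} needs a rate, and needs it down to $c$ of order $k^{-1/2}$. Estimates of $\log P_k$ in a similar regime appear in \cite{abp}.

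The algebra that we use is classical. Our starting point \eqref{eq:gilbert} is Gilbert's recursion \cite{gilbert}, and \eqref{eq:abel} is an Abel--Gontcharoff expansion, of a kind familiar from Reed--Frost epidemics \cite{pl} and parking functions \cite{ky}. Differentiating it corresponds to the martingale proof of the ballot theorem. R\'ath \cite{rath} used a related identity as a substitute for a moment generating function, in order to study the subcritical susceptibility and the fluctuations of the giant component. The deletion argument in Section \ref{sec:prob} can be found in \cite[Lemma 2.1]{hkm} and in \cite{rath}. What we add is the observation that a few evaluations of \eqref{eq:abel} determine $P_k$ to the required accuracy.

\section{The probability of being connected}\label{sec:conn}

In this section we prove Proposition \ref{prop:conn}. We keep its notation and hypotheses, and write $q=1-p$, so that $q^k=e^{-c}$. Define
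\[\rho=\frac{P_k}{(1-q^k)^{k-1}}\qquad\text{and}\qquad\Phi_\theta(j)=(1-\theta)^j(1+\theta U_j)^{k-j}\quad(1\le j\le k),\]
where $U_j=(1-q^j)/(q^j-q^k)$ for $j<k$, and $U_k=0$.

\begin{lem}\label{le:identity}
There is a random variable $T$ with values in $\{1,\dots,k\}$ such that $\P(T=k)=\rho$ and
\begin{equation}\label{eq:wald}
\E[\Phi_\theta(T)]=1-\theta\qquad\text{for all }\theta<1.
\end{equation}
\end{lem}

\begin{proof}
Summing over the possible sizes of the component of a fixed vertex in $G(m,p)$ gives
\begin{equation}\label{eq:gilbert}
\sum_{j=1}^m\binom{m-1}{j-1}P_j\,q^{j(m-j)}=1\qquad\text{for all }m\ge1.
\end{equation}
It follows that, as polynomials in $y$,
\begin{equation}\label{eq:abel}
\sum_{j=1}^k\binom{k-1}{j-1}P_j\,(q^j-y)^{k-j}=(1-y)^{k-1}.
\end{equation}
Indeed, since $\binom{k-1}{j-1}\binom{k-j}{m-j}=\binom{k-1}{m-1}\binom{m-1}{j-1}$, the coefficient of $(-y)^{k-m}$ on each side is $\binom{k-1}{m-1}$. Taking $y=q^k$ shows that
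\[\P(T=j)=\binom{k-1}{j-1}P_j\,\frac{(q^j-q^k)^{k-j}}{(1-q^k)^{k-1}}\]
defines a probability distribution (with $0^0=1$), and $\P(T=k)=\rho$. Now choose $y$ so that $(1-\theta)(1-y)=1-q^k$. Then $(1-\theta)(q^j-y)=q^j-q^k+\theta(1-q^j)$, and multiplying \eqref{eq:abel} by $(1-\theta)^k/(1-q^k)^{k-1}$ gives \eqref{eq:wald}.
\end{proof}

In particular $0\le\rho\le1$, which already proves Proposition \ref{prop:conn} when $c$ is bounded away from zero. For the rest of the section we may therefore assume that $c$ is below a small absolute constant; as $s\ge1/4$, this ensures that $\delta\le2$. We write $t=j/k$. For $j<k$,
\begin{equation}\label{eq:U}
U_j=e^{c/2}\,\frac{\sinh(ct/2)}{\sinh(c(1-t)/2)}=\frac{j}{k-j}\Big(1+\frac c2+O(c^2)\Big).
\end{equation}

\begin{lem}\label{le:Phi}
For $0<\alpha\le5$ and $1\le j\le k$,
\begin{align}
\log\Phi_{\alpha c}(j)&\le\tfrac12 s\alpha t\,(1-\alpha+\delta),\label{eq:up}\\
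\log\Phi_{\alpha c}(j)&\ge\tfrac12 s\alpha t\,(1-\alpha-t-\delta)\qquad\text{if }t\le1-\alpha.\label{eq:low}
\end{align}
\end{lem}

\begin{proof}
Put $\theta=\alpha c$, and note that $j\theta c=s\alpha t$. We have $j\log(1-\theta)=-j\theta(1+\alpha c/2+O(c^2))$. By \eqref{eq:U} and the inequality $\log(1+u)\le u$, we also have $(k-j)\log(1+\theta U_j)\le j\theta(1+c/2+O(c^2))$, which is trivial for $j=k$. Adding these,
\[\log\Phi_\theta(j)\le\tfrac12s\alpha t\,(1-\alpha+O(c)).\]
If $t\le1-\alpha$ then, since $\log(1+u)\ge u-u^2/2$ for $u\ge0$, the amount lost in this bound is at most
\[\tfrac12(k-j)\theta^2U_j^2=\tfrac12s\alpha t\cdot\frac{\alpha t}{1-t}(1+O(c))\le\tfrac12s\alpha t\,(t+O(c)).\]
As $c$ is small, the $O(c)$ terms total at most $c^{1/2}\le\delta$ in absolute value.
\end{proof}

\begin{lem}\label{le:mean}
We have $\E[T/k]=c(1+O(\delta))$.
\end{lem}

\begin{proof}
Let $H_\alpha=1-\Phi_{\alpha c}$ for $0<\alpha\le5$. Then $H_\alpha\le1$, and $\E[H_\alpha(T)]=\alpha c$ by \eqref{eq:wald}. We will also use the fact that $s\ge\delta^{-3}$.

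For the upper bound, \eqref{eq:up} and the inequality $1-e^{-u}\ge u/(1+u)$ give
\[H_{1+2\delta}(j)\ge1-e^{-t/(2\delta^2)}\ge\frac{t}{1+2\delta^2}.\]
Taking expectations, $\E[T/k]\le(1+2\delta^2)(1+2\delta)c$.

For the lower bound we may assume that $\delta\le1/6$, since otherwise $\E[T/k]\ge0$ is enough. We claim that
\begin{equation}\label{eq:claim}
H_{1-2\delta}(j)+4\delta H_\delta(j)\le0\qquad\text{whenever }t\le1-3\delta.
\end{equation}
If $t\le\delta$, then neither term is positive, by \eqref{eq:low}. If $\delta\le t\le1-3\delta$, then $t(1-2\delta-t)\ge\delta(1-3\delta)\ge\delta/2$, so \eqref{eq:low} gives
\[H_\delta(j)\le-\log\Phi_{\delta c}(j)\le-\frac{s\delta^2}4\le-\frac1{4\delta},\]
and the claim follows from $H_{1-2\delta}\le1$. For the remaining values of $t$, the left-hand side of \eqref{eq:claim} is at most $1+4\delta$. Taking expectations,
\[(1-2\delta+4\delta^2)c\le(1+4\delta)\,\P(T/k>1-3\delta)\le\frac{1+4\delta}{1-3\delta}\,\E[T/k].\qedhere\]
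\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conn}]
Differentiating \eqref{eq:wald} at $\theta=0$ gives $\E[(k-T)U_T-T]=-1$. The quantity inside the expectation is $-k$ when $T=k$, and by \eqref{eq:U} it is $T(c/2+O(c^2))$ otherwise. Dividing by $k$,
\[\rho=\frac1k+\Big(\frac c2+O(c^2)\Big)\big(\E[T/k]-\rho\big).\]
Since $1/k=c^2/s\le c^2\delta^3$ and $c\le\delta\le2$, Lemma \ref{le:mean} yields $\rho=\frac12c^2(1+O(\delta))$.
\end{proof}

\section{First moment asymptotics}\label{sec:mom}

We return to $G(n,p)$ with $p=n^{-1}+\lambda n^{-4/3}$, and prove Propositions \ref{prop:Y} and \ref{prop:sum}.

\begin{proof}[Proof of Proposition \ref{prop:Y}]
If $k>n$ then $Y(k)=0$ and $\Er\ge1$, so there is nothing to prove. Otherwise put
\[x=k/n,\qquad\eps=\lambda n^{-1/3},\qquad\mu=-n\log(1-p)=1+\eps+O(1/n).\]
Then $|\eps|\le n^{-1/4}\le1/2$ and $\mu\in[1/2,2]$. In Proposition \ref{prop:conn} we have $c=\mu x$ and $s=\mu^2a^3\ge1/4$. Note that $\Er=nx^4+nx|\eps|^3+1/a$. Each of $x^{1/2}$, $|\eps|$ and $1/k$ is at most $\Er$, because $\Er\ge n^{-1/12}$ when $k\le n^{3/4}$, and $\Er\ge1$ otherwise.

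A set of $k$ vertices forms a component when it is connected and has no edges to its complement. Thus
\begin{equation}\label{eq:EY}
\Enl[Y(k)]=\binom nkP_k\,e^{-c(n-k)}=\frac{P_k}{(1-e^{-c})^k}\cdot\binom nkx^k(1-x)^{n-k}\cdot e^{-nI},
\end{equation}
where, with the convention $0\log0=0$,
\[I=c(1-x)+(1-x)\log(1-x)-x\log\frac{1-e^{-c}}x.\]
By Proposition \ref{prop:conn}, the first factor on the right of \eqref{eq:EY} is $\frac x2(1+O(x^{1/2}+|\eps|+1/a))$, which is $\frac x2(1+O(\Er\wedge1))$. The second factor is $(2\pi k)^{-1/2}(1+O(\Er))$. For $k\le n/2$ this is Stirling's formula, which gives relative error $O(x+1/k)$; for $k>n/2$ it holds because the factor lies in $[0,1]$ and $\Er\ge n/16$.

For the third factor we use the expansions
\[(1-x)\log(1-x)=-x+\frac{x^2}2+\frac{x^3}6+\sum_{i\ge4}\frac{x^i}{i(i-1)}\]
and
\[\log\frac{1-e^{-c}}x=\log\mu-\frac c2+\log\frac{\sinh(c/2)}{c/2}=\log\mu-\frac c2+\frac{c^2}{24}+O(c^4).\]
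The last error term is at most zero, since $\sinh u\le ue^{u^2/6}$ for $u\ge0$ by comparing power series. Substituting $c=\mu x$, we obtain
\[I=(\mu-1-\log\mu)x-\frac{(\mu-1)x^2}2+\frac{(4-\mu^2)x^3}{24}+R,\qquad\text{where }\ \frac{x^4}{12}\le R=O(x^4).\]
As $G_\lambda(a)=n(\eps^2x/2-\eps x^2/2+x^3/8)$, it follows that
\[nI-G_\lambda(a)=nR+O(nx|\eps|^3+nx^3|\eps|+x).\]
This difference is $O(\Er)$, because $x^3|\eps|\le x^4+x|\eps|^3$. It is also bounded below by an absolute constant, because with $z=n^{1/4}x$ it is at least $z^4/12-O(z+z^3+1)$. Hence $e^{-nI}=e^{-G_\lambda(a)}(1+O(\Er\wedge1))$. Multiplying the three factors completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Let $b=a-2\lambda\ge a/3$ and $g=G'_\lambda(a)$. Then
\begin{equation}\label{eq:g}
g=\frac{b^2}8+\frac{ab}4\ge\frac{a^2}{12}\qquad\text{and}\qquad0\le G''_\lambda(a)=\frac{a+2b}4\le\frac{5g}a.
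\end{equation}
For $j\ge k$, write $u=(j-k)/n^{2/3}$ and $w=gu$, so that $u\le12w/a^2$. We have $G_\lambda(a+u)=G_\lambda(a)+w+D$, where
\[0\le D=\tfrac12G''_\lambda(a)u^2+\tfrac18u^3=O\big((w^2+w^3)/a^3\big).\]
Moreover $1\le j/k\le1+12w/a^3$, $\Er(j)\le(j/k)^4\Er(k)$ and $a^{-3}\le\Er(k)$. Proposition \ref{prop:Y} therefore gives, for every $j\ge k$,
\begin{align*}
\Big(\frac jk\Big)^r\Enl[Y(j)]&=\frac{k^{1/2}e^{-G_\lambda(a)}}{(8\pi)^{1/2}n}\,e^{-w}\Big(\frac jk\Big)^{r+1/2}e^{-D}\big(1+O(\Er(j))\big)\\
&=\frac{k^{1/2}e^{-G_\lambda(a)}}{(8\pi)^{1/2}n}\,e^{-w}\big(1+O((1+w)^6\Er(k))\big).
\end{align*}
As $j$ increases from $k$, the variable $w$ runs through $0,h,2h,\dots$, where $h=g/n^{2/3}=O(n^{-1/2})$. Over these values, $\sum e^{-w}=h^{-1}(1+O(h))$ and $\sum(1+w)^6e^{-w}=O(h^{-1})$. The result follows, since $k^{1/2}/(nh)=a^{1/2}/g$ and $h=O(\Er(k))$.
\end{proof}

\section{Proofs of Theorems \ref{thm:L} and \ref{thm:v}: from expectations to probabilities}\label{sec:prob}

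\begin{proof}[Proof of Theorem \ref{thm:L}]
Let $\eta=\Pnl(L_1\ge k)$. Under our hypotheses $\Er\le3$ and $G_\lambda(a)\ge0$, so Markov's inequality, Proposition \ref{prop:sum} and \eqref{eq:g} give
\[\eta\le\sum_{j\ge k}\Enl[Y(j)]=O(a^{-3/2})=O(\Er).\]
Fix $j\ge k$. For a set $S$ of $j$ vertices, let $A_S$ be the event that $S$ forms a component and every other component has fewer than $k$ vertices. These events are disjoint, and each implies $L_1=j$. Given that $S$ forms a component, the rest of the graph is distributed as $G(n-j,p)$. This has the law of an induced subgraph of $G(n,p)$, so it has a component of size at least $k$ with probability at most $\eta$. Summing $\Pnl(A_S)$ over $S$ gives the first inequality in
\[(1-\eta)\Enl[Y(j)]\le\Pnl(L_1=j)\le\Enl[Y(j)],\]
and the second is Markov's inequality. For (a), take $j=k$ and apply Proposition \ref{prop:Y}. For (b), sum over $j\ge k$ and apply Proposition \ref{prop:sum} with $r=0$.
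\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:v}]
Exactly $jY(j)$ vertices lie in components of size $j$, so by symmetry $\Pnl(|\Cc(v)|=j)=\frac jn\Enl[Y(j)]$. Part (a) is now Proposition \ref{prop:Y}. Part (b) is Proposition \ref{prop:sum} with $r=1$, multiplied by $k/n=a/n^{1/3}$.
\end{proof}

\end{document}
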